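\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\NP}{NP}
\DeclareMathOperator{\Tor}{Tor}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{introthm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Additivity defects for symbolic powers]{Additivity defects for containment and regularity sequences of symbolic powers}
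\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer two questions of DiPasquale, Nguyen and Seceleanu about sequences attached to the symbolic powers of a radical ideal $I$ of big height $h$.

The first sequence is $\beta_n=\max\{d: I^{(d)}\not\subseteq\overline{I^n}\}$, whose growth factor is the asymptotic resurgence. It need not be superadditive. We show that $\beta_a+\beta_b\le\beta_{a+b}+h-1$, and that the error $h-1$ is attained, in positive characteristic, for every $h\ge2$. Over any field, squarefree monomial ideals have error at least $h-2$ in suitable examples.

The second sequence is $\reg(I^{(n)})$, for $I$ a squarefree monomial ideal in $N$ variables. Adding the constant $N$ makes it subadditive when $h\le2$, and can fail to do so for each $h\ge3$. Adding $2(h-1)N$ always suffices, and this is asymptotically optimal within a factor of two.
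\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many asymptotic invariants of symbolic powers exist because of Fekete's lemma: they are growth factors of subadditive or superadditive sequences. DiPasquale, Nguyen and Seceleanu \cite{DNS} study a duality which exchanges these two kinds of sequences. They also single out two natural sequences which behave almost additively, and ask how far the resemblance goes. In this paper we measure the failure of additivity for both.

The first sequence comes from the containment problem between symbolic and ordinary powers; see \cite{ELS,HH,BH}. For an ideal $I$ of a regular ring, put
\[
\beta_n(I)=\max\{d\ge 0: I^{(d)}\not\subseteq\overline{I^n}\},
\]
where the bar denotes integral closure. By \cite{DFMS,DD}, the ratios $\beta_n/n$ converge to their supremum, which is the asymptotic resurgence of \cite{GHV}. Every superadditive sequence has this property, and \cite[Question 7.1]{DNS} asks whether $\{\beta_n\}$ is superadditive. It is not, and we determine the worst possible failure in terms of the \emph{big height} of $I$, the largest height of an associated prime.

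\begin{introthm*}[Proposition \ref{prop:upper}, Theorems \ref{thm:monomial} and \ref{thm:sharp}]
Let $I$ be a radical ideal of big height $h\ge1$ in a regular ring containing a field. Then
\[
\beta_a(I)+\beta_b(I)-\beta_{a+b}(I)\le h-1\qquad\text{for all }a,b\ge1.
\]
For every $h\ge2$ and every prime $p\nmid h(h-1)$, equality occurs for an arrangement of linear spaces of codimension $h$ in characteristic $p$. For every $h\ge3$ and every field, the left side is at least $h-2$ for some $a,b$ and some squarefree monomial ideal of big height $h$.
\end{introthm*}

The inequality follows quickly from a known containment, so the content of the theorem lies in the examples. Each is a product of two ideals whose containment sequences have equal or nearly equal slopes, but come close to their linear upper bounds in different residue classes.

The second sequence is $\reg(I^{(n)})$. The cover ideals of corona graphs studied in \cite{DHNT} show that it need not be subadditive. In those examples subadditivity is restored by adding the number of variables. Accordingly, \cite[Question 7.2]{DNS} asks whether, for a radical ideal, $\reg(I^{(n)})+K$ is subadditive for some constant $K$, and whether $K$ can be the number of variables. H\`a and Trung \cite{HaTrung} recently constructed prime ideals for which $\reg(I^{(n)})$ grows quadratically, so in general no $K$ exists. Their examples say nothing about squarefree monomial ideals, the class which prompted the question. There the growth is linear \cite{DHNT}, with an explicit upper bound due to Hien and Trung \cite{HienTrung}. We settle the question for this class.

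\begin{introthm*}[Theorems \ref{thm:regupper} and \ref{thm:reglower}]
Let $K(N,h)$ be the least constant $K$ such that $\reg(I^{(n)})+K$ is subadditive for all squarefree monomial ideals $I\subset\kk[x_1,\dots,x_N]$ of big height at most $h$. Then $K(N,2)\le N$ and $K(N,h)\le2(h-1)N$, while
\[
\limsup_{N\to\infty}\frac{K(N,h)}{N}\ge h-1\qquad\text{for every }h\ge2.
\]
In particular, $K(N,h)\le N$ holds for all $N$ if and only if $h\le2$. With no restriction on the height, the optimal constant has order $N^2$.
\end{introthm*}

We should be clear about the scope of these results. The deepest problem discussed in \cite{DNS} is the Nagata--Iarrobino conjecture. Nagata's conjecture, and its higher dimensional form for sufficiently many points, are proved in \cite{OAI1,OAI2}. We do not settle Iarrobino's conjecture in its full stated range, and nothing below bears on it.

Section \ref{s:covers} collects the tools we need for monomial ideals. Section \ref{s:containment} treats the containment sequence and Section \ref{s:regularity} the regularity sequence. Section \ref{s:open} lists what remains open.

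\section{Covers and symbolic powers of monomial ideals}\label{s:covers}

Throughout, $\kk$ is a field, the ideals whose powers we take are nonzero and proper, and $I^{(0)}$ is the unit ideal.

Let $I\subset\kk[x_1,\dots,x_N]$ be a squarefree monomial ideal. Its minimal primes have the form $(x_i:i\in e)$, and we call the sets $e$ that occur the \emph{edges} of $I$. For a vector $\bc$ we write $\bc(e)=\sum_{i\in e}c_i$ and $|\bc|=\sum_ic_i$. The indicator vector of a set $S$ is $\one_S$, and $\one$ is the all-ones vector.

\begin{defn}
A vector $\bc\in\Z_{\ge0}^N$ is an \textbf{$n$-cover} if $\bc(e)\ge n$ for every edge $e$.
\end{defn}

We have $x^{\bc}\in I^{(n)}$ if and only if $\bc$ is an $n$-cover. The minimal generators of $I^{(n)}$ correspond to the coordinatewise minimal $n$-covers. In particular,
\begin{equation}\label{eq:gens}
|\bc|\le\reg(I^{(n)})\qquad\text{for every minimal $n$-cover }\bc.
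\end{equation}
The Newton polyhedron $\NP(I)$ is the convex hull of the exponents of the monomials in $I$. We have $x^{\bc}\in\overline{I^m}$ if and only if $\bc\in m\NP(I)$; see \cite[\S1.4]{HS}. Note that $\lambda\NP(I)\subseteq m\NP(I)$ for real $\lambda\ge m$.

To bound regularity from above we use the upper Koszul simplicial complex
\[
\Delta_n(\bc)=\{\sigma\subseteq\{1,\dots,N\}:\bc-\one_\sigma\text{ is an $n$-cover}\}.
\]
By \cite[Theorem 1.34]{MS}, $\Tor_i(I^{(n)},\kk)_{\bc}\cong\widetilde H_{i-1}(\Delta_n(\bc);\kk)$. Call $\bc$ a \emph{Betti degree} of $I^{(n)}$ if $\Delta_n(\bc)$ has nonzero reduced homology. Then
\begin{equation}\label{eq:betti}
\reg(I^{(n)})\le\max\{|\bc|:\bc\text{ is a Betti degree of }I^{(n)}\}.
\end{equation}

\begin{lem}\label{lem:tight}
Let $\bc$ be a Betti degree of $I^{(n)}$. Then $\bc$ is an $n$-cover. For each $j$ with $c_j>0$ there are a face $\sigma\in\Delta_n(\bc)$ not containing $j$ and an edge $e\ni j$ such that
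\[
\bc(e)=n+|\sigma\cap e|.
\]
In particular, $c_j\le n$ and $\bc(e)\le n+|e|-1$.
\end{lem}
\begin{proof}
The complex $\Delta_n(\bc)$ is not void, so it contains the empty face and $\bc$ is an $n$-cover. It is not a cone with apex $j$, so it has a face $\sigma\not\ni j$ for which $\sigma\cup\{j\}$ is not a face. As $c_j>0$, some edge $e\ni j$ must satisfy $(\bc-\one_\sigma)(e)=n$.
\end{proof}

\section{Superadditivity of the containment sequence}\label{s:containment}

\subsection{An upper bound for the defect}
We use the following containment of Hochster and Huneke \cite[Theorem 1.1(a)]{HH}; see also \cite{ELS}. If $I$ is a radical ideal of big height $h$ in a regular ring containing a field, then
\begin{equation}\label{eq:HH}
I^{(a(k+h))}\subseteq\big(I^{(k+1)}\big)^a\qquad\text{for all }a\ge1,\ k\ge0.
\end{equation}
The idea of feeding a single containment into \eqref{eq:HH} to bound the asymptotic resurgence is due to DiPasquale and Drabkin \cite{DD}.

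\begin{prop}\label{prop:upper}
For $I$ as above and all $a,b\ge1$ we have $\beta_a+\beta_b\le\beta_{a+b}+h-1$.
\end{prop}
\begin{proof}
Put $n=a+b$. If $dn\ge a(\beta_n+h)$, then \eqref{eq:HH} gives
\[
\big(I^{(d)}\big)^n\subseteq I^{(a(\beta_n+h))}\subseteq\big(I^{(\beta_n+1)}\big)^a\subseteq\big(\overline{I^n}\big)^a\subseteq\overline{(I^a)^n},
\]
and so $I^{(d)}\subseteq\overline{I^a}$. Therefore $n\beta_a<a(\beta_n+h)$. In the same way $n\beta_b<b(\beta_n+h)$. Adding the two inequalities gives $\beta_a+\beta_b<\beta_n+h$.
\end{proof}

The next lemma lets us combine two containment sequences.

\begin{lem}\label{lem:product}
Let $J\subset\kk[x]$ and $Q\subset\kk[y]$ be radical ideals in disjoint sets of variables, and let $I=JQ\subset\kk[x,y]$. Then $I$ is radical, its minimal primes are the extensions of those of $J$ and of $Q$, and
\[
\beta_n(I)=\max\{\beta_n(J),\beta_n(Q)\}.
\]
\end{lem}
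\begin{proof}
For ideals extended from disjoint sets of variables, the product equals the intersection. This gives the first two claims, and also $I^{(d)}=J^{(d)}\cap Q^{(d)}=J^{(d)}Q^{(d)}$. If $J^{(d)}\subseteq\overline{J^n}$ and $Q^{(d)}\subseteq\overline{Q^n}$, then $I^{(d)}\subseteq\overline{J^n}\cdot\overline{Q^n}\subseteq\overline{I^n}$.

Conversely, suppose $I^{(d)}\subseteq\overline{I^n}$. Inverting the nonzero elements of $\kk[y]$ shows that $J^{(d)}$ is integral over $J^n\kk(y)[x]$. Integral dependence descends along the faithfully flat map $\kk[x]\to\kk(y)[x]$ \cite[Proposition 1.6.2]{HS}, so $J^{(d)}\subseteq\overline{J^n}$. The same argument applies to $Q$.
\end{proof}

\subsection{Monomial counterexamples}
For $1\le g\le v$, let $S_{v,g}\subset\kk[x_1,\dots,x_v]$ be the squarefree monomial ideal whose edges are all the $g$-subsets. It is generated by the squarefree monomials of degree $v-g+1$. Containments for these monomial star configurations are well understood, see \cite{GHMN}. We include a proof of what we need.

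\begin{lem}\label{lem:star}
Put $\rho=g(v-g+1)/v$, and let $k\ge0$ and $m\ge1$ be integers.
\begin{enumerate}
\item If $gk<\rho m$, then $\beta_m(S_{v,g})\ge gk$.
\item If $\rho(m-1)\le gk$, then $\beta_m(S_{v,g})\le gk$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The vector $k\one$ is a $gk$-cover. Its degree $kv$ is less than $m(v-g+1)$, so it is not in $m\NP(S_{v,g})$.

(2) Let $\bc$ be a $(gk+1)$-cover, ordered so that $c_1\le\dots\le c_v$. Then $c_g\ge k+1$. We claim that $\sum_i\min\{c_i,m\}\ge m(v-g+1)$. This is clear if $c_g\ge m$. If $c_g<m$, the sum is at least
\[
(gk+1)+(v-g)(k+1)=kv+(v-g+1)\ge m(v-g+1).
\]
Thus $\bc/m$ dominates a point of $[0,1]^v$ with coordinate sum $v-g+1$. Such a point is a convex combination of exponents of generators of $S_{v,g}$. Hence $\bc\in m\NP(S_{v,g})$.
\end{proof}

\begin{thm}\label{thm:monomial}
For every $h\ge3$ and every field there is a squarefree monomial ideal $I$ of big height $h$ with $\beta_a(I)+\beta_b(I)\ge\beta_{a+b}(I)+h-2$ for some $a,b$.
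\end{thm}
\begin{proof}
Put $v=h^2-h-1$ and $M=h^2(h-2)=(h-1)v-1$. Let $I=JQ$, where
\[
J=S_{v,h}\qquad\text{and}\qquad Q=S_{(h-1)(h-2)v,\;h-1}
\]
are written in disjoint variables. For both ideals, the number $\rho$ of Lemma \ref{lem:star} equals $M/v=h-1-1/v$. Set
\[
k=h^2-3h+1,\qquad a=h^2-2h-1,\qquad l=M-h+2,\qquad b=l+1.
\]
Direct computation gives
\[
\rho a=hk+\frac hv\qquad\text{and}\qquad\rho b=(h-1)l+\frac{h-2}{v}.
\]
By Lemma \ref{lem:star}(1), $\beta_a(J)\ge hk$ and $\beta_b(Q)\ge(h-1)l$.

Let $D=hk+(h-1)l-(h-2)$. Since $l\equiv2\pmod h$ and $k\equiv-1\pmod{h-1}$, both $h$ and $h-1$ divide $D$. Since $2h-1\le v$ for $h\ge 3$,
\[
\rho(a+b-1)=D-1+\frac{2h-1}{v}\le D.
\]
Lemma \ref{lem:star}(2) gives $\beta_{a+b}(J)\le D$ and $\beta_{a+b}(Q)\le D$. Now apply Lemma \ref{lem:product}.
\end{proof}

\begin{ex}
For $h=3$ the ideal is $I=S_{5,3}S_{10,2}$, in $15$ variables. It has $\beta_2\ge3$ and $\beta_9\ge16$, but $\beta_{11}\le18$.
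\end{ex}

\subsection{Sharpness}
To reach the defect $h-1$ we need two ideals of height $h$ whose slopes are close to each other and to $h$. The first is a known configuration of points.

Let $\kk=\F_q$, let $h\ge2$, and fix $P\in\P^h(\F_q)$. Let $Q\subset\kk[y_0,\dots,y_h]$ be the ideal of all the $\F_q$-points other than $P$, and put $E=h(q-1)+1$. These ideals were studied in \cite{HaSe,DHNST}. By \cite[Section 3]{DHNST}, the resurgence $\sup\{d/m:Q^{(d)}\not\subseteq Q^m\}$ equals $E/q$. Consequently
\begin{equation}\label{eq:Qupper}
\beta_m(Q)\le mE/q\qquad\text{for all }m\ge1.
\end{equation}
The form used in those papers to violate containments also avoids integral closures.

\begin{lem}\label{lem:Qlower}
If $q^{h-1}$ divides $d$ and $qd<Eb$, then $\beta_b(Q)\ge d$.
\end{lem}
\begin{proof}
View $P$ as a vector and let $\phi:\kk[y]\to\kk[t]$ be the substitution $y=tP$. We first show that $\phi(Q)\subseteq(t^E)$. Otherwise some form $G\in Q$ of degree at most $h(q-1)$ has $G(P)\ne0$. Multiplying by a power of a linear form, we may assume $\deg G=h(q-1)$. Then the sum of the values of $G$ on $\F_q^{h+1}$ is $(q-1)G(P)\ne0$. But every polynomial of degree less than $(h+1)(q-1)$ sums to zero on $\F_q^{h+1}$, a contradiction. It follows that $\phi(\overline{Q^b})\subseteq(t^{Eb})$.

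Let $F$ be the product of equations of the $q^h$ rational hyperplanes which miss $P$. Every other rational point lies on $q^{h-1}$ of them, so $F^{d/q^{h-1}}\in Q^{(d)}$. The image of this form under $\phi$ is a nonzero multiple of $t^{qd}$ by a scalar. Hence it is not in $\overline{Q^b}$.
\end{proof}

For the second ideal, the slopes of star configurations are too widely spaced. We use a cyclic variant, modelled on circular cliques, whose slope can be adjusted finely.

\begin{defn}
An \textbf{arc} of $V=\Z/v\Z$ is a set of $w$ consecutive residues. Let $C_{v,w,h}\subset\kk[x_i:i\in V]$ be the squarefree monomial ideal whose edges are the $h$-subsets of $V$ that lie in no arc.
\end{defn}

\begin{lem}\label{lem:arc}
Suppose $w\ge h-1$ and $v\ge\max\{3,h\}\,w$. Suppose also that either $h\ge3$, or $h=2$ and $w=1$. Put $J=C_{v,w,h}$ and $\tau=v/(v-w)$, and let $k\ge0$ and $m\ge1$ be integers.
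\begin{enumerate}
\item If $k\tau<m$, then $\beta_m(J)\ge hk$.
\item If $m\le k\tau+1-(h-2)(\tau-1)$, then $\beta_m(J)\le hk$.
\end{enumerate}
\end{lem}
\begin{proof}
We begin with an observation: if every two elements of $S\subseteq V$ lie in a common arc, then $S$ lies in an arc. Indeed, given $u\in S$, we can represent $S$ by integers in $[u-w+1,u+w-1]$. The difference $\delta$ of the two extreme ones is at most $2w-2$, so $v-\delta>w$. As these two elements share an arc, $\delta\le w-1$.

(1) Let $S$ contain no edge. Either $|S|\le h-1$, or the observation applies to $S$. In both cases $|S|\le w$. Hence every monomial in $J$ has degree at least $v-w$. The $hk$-cover $k\one$ has degree $kv<m(v-w)$, so it is not in $m\NP(J)$.

(2) If $S$ contains no edge, then $\one_{V\setminus S}\in\NP(J)$. Averaging over all arcs gives $\tau^{-1}\one\in\NP(J)$. So for such $S$ and $\lambda,\mu\ge0$, not both zero,
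\begin{equation}\label{eq:combo}
\lambda\one+\mu\one_{V\setminus S}\in(\lambda\tau+\mu)\NP(J).
\end{equation}
Let $\bc$ be an $(hk+1)$-cover, let $c_u$ be its smallest entry, and put $t=k-c_u$. If $t<0$, then $\bc\ge(k+1)\one$, and $\bc\in m\NP(J)$ because $(k+1)\tau\ge m$.

Suppose $0\le t\le k$. Put $T=\lfloor t/(h-1)\rfloor+1$ and $S=\{j:c_j<k+T\}$, so that $u\in S$. On an $h$-subset of $S$ containing $u$, the entries of $\bc$ sum to at most
\[
(k-t)+(h-1)(k+T-1)\le hk.
\]
So no such subset is an edge. We deduce that $S$ contains no edge at all. This is clear if $|S|<h$. If $h=2$ and $w=1$, then every pair is an edge, so $S=\{u\}$. If $|S|\ge h\ge3$, then any two elements of $S$ belong to an $h$-subset of $S$ containing $u$, and the observation puts $S$ in an arc.

Now $\bc\ge(k-t)\one+(t+T)\one_{V\setminus S}$. Write $\varepsilon=\tau-1$. By \eqref{eq:combo}, $\bc\in(k\tau+T-t\varepsilon)\NP(J)$. We have $t\le(h-1)T-1$, and $(h-1)\varepsilon\le1$ because $v\ge hw$. Therefore
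\[
T-t\varepsilon\ge T\big(1-(h-1)\varepsilon\big)+\varepsilon\ge1-(h-2)\varepsilon,
\]
and $\bc\in m\NP(J)$.
\end{proof}

\begin{thm}\label{thm:sharp}
Let $h\ge2$ and let $p$ be a prime not dividing $h(h-1)$. Over some finite field of characteristic $p$ there is an intersection $I$ of linear primes of height $h$ such that
\[
\beta_a(I)+\beta_b(I)=\beta_{a+b}(I)+h-1
\]
for some $b$ and infinitely many $a$.
\end{thm}
\begin{proof}
Let $q\ge h^2$ be a power of $p$, take $Q$ and $E$ as above, and put
\[
\tau_0=\frac{hq}{E}=1+\frac{h-1}{E}.
\]
We first find positive integers $b,l,v,w$, with $v,w$ as in Lemma \ref{lem:arc}, such that $\tau=v/(v-w)$ satisfies
\begin{equation}\label{eq:choice}
\beta_b(Q)\ge hl+h-1,\qquad \tau<\tau_0,\qquad \Phi(\tau):=l\tau+1-(h-1)(\tau-1)-b\ge0.
\end{equation}

Suppose $h=2$. Take $l=(q-1)/2$, $b=l+1$, $w=1$ and any $v>2q$. Since $q^2<Eb$, Lemma \ref{lem:Qlower} gives $\beta_b(Q)\ge q=2l+1$. Moreover $\tau<\tau_0$ and $\Phi(\tau)=(l-1)(\tau-1)\ge0$.

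Suppose $h\ge3$. The integers $q,h,E$ are pairwise coprime, so there is $d>h$ with
\[
d\equiv0\pmod{q^{h-1}},\qquad d\equiv-1\pmod h,\qquad qd\equiv-1\pmod E.
\]
Write $d=hl+h-1$ and $qd+1=Eb$. Lemma \ref{lem:Qlower} gives $\beta_b(Q)\ge d$. We compute
\[
E\,\Phi(\tau_0)=q(d-h+1)+E-(h-1)^2-(qd+1)=q-(h^2-h+1)>0.
\]
So $\Phi$ is positive on some closed interval of positive length inside $(1,\tau_0)$. Only finitely many fractions $v/(v-w)$ in this interval have $w<h-1$. Choose one in lowest terms with $w\ge h-1$. Since $\tau-1<(h-1)/E\le1/(h-1)$, we have $v\ge hw$. This establishes \eqref{eq:choice}.

In both cases $v$ and $v-w$ are coprime. Put $J=C_{v,w,h}$ and $I=JQ$. For any $k\ge1$ with $kv\equiv-1\pmod{v-w}$, let $a=(kv+1)/(v-w)$. Then
\[
k\tau<a\le k\tau+(\tau-1).
\]
The first inequality gives $\beta_a(J)\ge hk$ by Lemma \ref{lem:arc}(1). The second, together with $\Phi(\tau)\ge0$, gives
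\[
a+b\le(k+l)\tau+1-(h-2)(\tau-1).
\]
Hence $\beta_{a+b}(J)\le h(k+l)$ by Lemma \ref{lem:arc}(2). Since $\tau<\tau_0$, \eqref{eq:Qupper} shows that for all large $k$
\[
\beta_{a+b}(Q)\le\frac{h(a+b)}{\tau_0}\le h\,\frac{(k+l)\tau+1}{\tau_0}\le h(k+l).
\]
By Lemma \ref{lem:product},
\[
\beta_a(I)+\beta_b(I)\ge hk+hl+h-1\ge\beta_{a+b}(I)+h-1.
\]
Proposition \ref{prop:upper} gives the opposite inequality.
\end{proof}

\begin{ex}
Let $Q$ define twelve of the thirteen points of $\P^2(\F_3)$, and let $I=S_{9,2}Q$. Lemmas \ref{lem:product}, \ref{lem:star}, \ref{lem:Qlower} and \eqref{eq:Qupper} give $\beta_8(I)\ge14$, $\beta_2(I)\ge3$ and $\beta_{10}(I)\le16$. So superadditivity already fails in height two.
\end{ex}

\section{Subadditivity of Castelnuovo--Mumford regularity}\label{s:regularity}

In this section $I$ is a squarefree monomial ideal in $N$ variables, and we write
\[
\delta_I(a,b)=\reg(I^{(a+b)})-\reg(I^{(a)})-\reg(I^{(b)}).
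\]
The sequence $\reg(I^{(n)})+K$ is subadditive exactly when $\delta_I(a,b)\le K$ for all $a,b\ge1$.

\subsection{Splitting a Betti degree}
For the upper bounds we approximate a Betti degree of $I^{(a+b)}$ by the sum of a minimal $a$-cover and a minimal $b$-cover.

\begin{thm}\label{thm:regupper}
Let $I$ have big height at most $h$, and let $a,b\ge1$.
\begin{enumerate}
\item We have $\delta_I(a,b)\le2(h-1)N$.
\item If $h=2$, then $\delta_I(a,b)\le N$.
\end{enumerate}
\end{thm}
\begin{proof}
Put $n=a+b$ and let $\bc$ be a Betti degree of $I^{(n)}$. By \eqref{eq:gens} and \eqref{eq:betti}, it suffices to find a minimal $a$-cover $\bu$ and a minimal $b$-cover $\bu'$ such that, for each $j$ with $c_j>0$, the difference $c_j-u_j-u'_j$ is at most $2(h-1)$ in case (1) and at most $1$ in case (2).

(1) Rounding coordinatewise, $\lceil a\bc/n\rceil$ is an $a$-cover and $\lceil b\bc/n\rceil$ is a $b$-cover. Choose minimal covers $\bu$ and $\bu'$ below them. Then $\bu+\bu'\le\bc+\one$. Given $j$, let $e\ni j$ be an edge as in Lemma \ref{lem:tight}. Since $\bu+\bu'$ is an $n$-cover,
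\[
u_j+u'_j\ge n-\sum_{i\in e\setminus\{j\}}(c_i+1)=c_j-(\bc(e)-n)-(|e|-1)\ge c_j-2(h-1).
\]

(2) Here we round symmetrically. Define functions $f,g$ on $\{0,\dots,n\}$ by
\[
\begin{array}{lll}
f(x)=\min\{x,\lfloor a/2\rfloor\},&g(x)=x-f(x)&\text{if }x<n/2,\\[3pt]
f(x)=\lceil a/2\rceil,&g(x)=\lceil b/2\rceil&\text{if }x=n/2,\\[3pt]
f(x)=a-f(n-x),\quad&g(x)=b-g(n-x)\quad&\text{if }x>n/2.
\end{array}
\]
An integer $x<n/2$ is at most $\lfloor a/2\rfloor+\lfloor b/2\rfloor$, so $g(x)\le\lfloor b/2\rfloor$ for such $x$. It follows that $f$ and $g$ are nondecreasing. They satisfy $f(x)+f(n-x)\ge a$ and $g(x)+g(n-x)\ge b$, with $f(n)=a$ and $g(n)=b$. Applied coordinatewise, they therefore send an $n$-cover with entries at most $n$ to an $a$-cover and a $b$-cover. Moreover $f(x)+g(x)=x$ for $x\ne n/2$, and $f(x)+g(x)\le x+1$ always.

Call an edge $e$ \emph{tight} if $\bc(e)=n$. Let $W$ be the set of indices $i$ with $c_i=n/2$ which lie on no tight edge. No edge has two elements in $W$, so $\bd=\bc-\one_W$ is an $n$-cover. Its entries are at most $n$ by Lemma \ref{lem:tight}. Choose minimal covers $\bu\le f(\bd)$ and $\bu'\le g(\bd)$.

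Given $j$, take $\sigma$ and $e$ as in Lemma \ref{lem:tight}. If $e=\{j\}$, then $u_j+u'_j\ge n\ge c_j$. Otherwise $e=\{i,j\}$ and
\[
u_j+u'_j\ge n-f(d_i)-g(d_i).
\]
If $i\notin\sigma$, then $c_i+c_j=n$, and the right side is at least $n-c_i-1=c_j-1$. If $i\in\sigma$, then $c_i+c_j=n+1$, and $i$ lies on no tight edge because $\bc-\one_\sigma$ is an $n$-cover. By the definition of $W$ we get $d_i\ne n/2$. So the right side is $n-d_i\ge n-c_i=c_j-1$.
\end{proof}

\subsection{Ideals with large defect}
The following family extends the cover ideals of corona graphs in \cite[Theorem 5.15]{DHNT}, which are the case $l=u=1$.

\begin{defn}\label{def:family}
Let $l,u,s\ge1$ and $k\ge2$, and put $g=lu$ and $h=(l+1)u$. Take $kg$ \textbf{core} variables, divided into blocks $B_1,\dots,B_k$ of size $g$. To each block attach $s$ further \textbf{pendant} variables. Let $I(l,u,k,s)$ be the squarefree monomial ideal whose edges are
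\begin{itemize}
\item all $h$-subsets of the core, and
\item the sets $B_i\cup\{y\}$, where $y$ is a pendant variable attached to $B_i$.
\end{itemize}
Since $g<h\le2g$, it has big height $h$. The number of variables is $N=k(g+s)$.
\end{defn}

\begin{prop}\label{prop:family}
Let $I=I(l,u,k,s)$.
\begin{enumerate}
\item We have $\reg(I^{(g(l+1))})\ge gk(l+s)$.
\item If $n=gj$ with $1\le j\le l$, then $\reg(I^{(n)})\le n(kg+s)$.
\end{enumerate}
Consequently $\delta_I(g,gl)\ge g\big(k(l+s)-(l+1)(kg+s)\big)$.
\end{prop}
\begin{proof}
(1) Give each core variable the exponent $l$ and each pendant variable the exponent $g$. Every edge then has weight exactly $hl=g(l+1)$, so this cover is minimal. Apply \eqref{eq:gens}.

(2) Let $\bc$ be a Betti degree of $I^{(n)}$, and put $\Delta=\Delta_n(\bc)$. By Lemma \ref{lem:tight}, the core contributes at most $nkg$ to $|\bc|$. By \eqref{eq:betti}, it remains to show that the pendant variables contribute at most $ns$.

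For a face $\sigma\in\Delta$ contained in the core, let $Y(\sigma)$ be the set of pendant variables $y$ with $\sigma\cup\{y\}\in\Delta$. No edge contains two pendant variables. So the faces of $\Delta$ which meet the core in $\sigma$ are exactly the sets $\sigma\cup\eta$ with $\eta\subseteq Y(\sigma)$. Filter the reduced chain complex of $\Delta$ by the number of core vertices. The associated graded complex is the direct sum, over $\sigma$, of shifted reduced chain complexes of the full simplices on the sets $Y(\sigma)$. Such a summand is exact unless $Y(\sigma)$ is empty. As $\Delta$ has nonzero reduced homology, $Y(\sigma)=\emptyset$ for some $\sigma$.

Put $\bd=\bc-\one_\sigma$. This is an $n$-cover in which no positive pendant entry can be lowered. Hence $c_y=\max\{0,n-\bd(B_i)\}$ for each $y$ attached to $B_i$. Let $A=\{i:\bd(B_i)<n\}$. We must show that
\begin{equation}\label{eq:deficit}
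\sum_{i\in A}\big(n-\bd(B_i)\big)\le n.
\end{equation}
This is clear if $|A|\le1$. If $|A|\ge2$, the blocks indexed by $A$ contain $|A|g\ge h$ variables. The $h$ smallest entries of $\bd$ among them sum to at least $n$. Since $j\le l$, we have $h(j-1)<gj=n$. So the largest of these $h$ entries is at least $j$, and so is each remaining entry. The left side of \eqref{eq:deficit} is therefore at most
\[
|A|gj-gj-(|A|g-h)j=(h-g)j\le gj=n.
\]
The last assertion follows from (1) and from (2) with $j=1$ and $j=l$.
\end{proof}

\begin{thm}\label{thm:reglower}
The following hold over every field.
\begin{enumerate}
\item For $h,k\ge2$ and $N=(h-1)k(k+1)$, there is an unmixed squarefree monomial ideal $I$ of height $h$ in $N$ variables with
\[
\delta_I\big(h-1,(h-1)^2\big)\ge\Big(1-\frac{2h}{k+1}\Big)(h-1)N.
\]
\item For $g\ge1$ and $N=40g$, there is a squarefree monomial ideal $I$ in $N$ variables with $\delta_I(g,g)\ge N^2/160$.
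\end{enumerate}
\end{thm}
\begin{proof}
For (1), apply Proposition \ref{prop:family} with $u=1$, $l=g=h-1$ and $s=kg$. All edges have size $h$, and the lower bound is $g(N-2hkg)$, where $kg=N/(k+1)$.

For (2), take $l=1$, $u=g$, $k=4$ and $s=9g$. The lower bound is $g(10g+4)>N^2/160$.
\end{proof}

Unused variables do not affect regularity. So Theorems \ref{thm:regupper} and \ref{thm:reglower} give
\[
10\lfloor N/40\rfloor^2\le K(N,N)\le2N(N-1)\qquad\text{for all }N,
\]
which completes the proof of the second theorem in the introduction.

\begin{ex}
Take $h=3$ and $k=12$ in Theorem \ref{thm:reglower}(1). We obtain an unmixed ideal of height three in $312$ variables with $\reg(I^{(6)})\ge\reg(I^{(2)})+\reg(I^{(4)})+336$.
\end{ex}

\begin{rem}\label{rem:omega}
Let $\omega$ denote the largest degree of a minimal generator. If $\bc$ is a minimal $n$-cover, the edge $e$ in the proof of Theorem \ref{thm:regupper}(1) can be chosen with $\bc(e)=n$. That proof then gives
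\[
\omega(I^{(a+b)})\le\omega(I^{(a)})+\omega(I^{(b)})+(h-1)N.
\]
The lower bound in Proposition \ref{prop:family}(1) comes from a generator, and $\omega\le\reg$. So Theorem \ref{thm:reglower} also holds for $\omega$, and the coefficient $h-1$ here is optimal for every $h$.
\end{rem}

\section{Closing remarks and open questions}\label{s:open}

Theorem \ref{thm:sharp} uses a configuration of points which exists only in positive characteristic. In characteristic zero, our results leave two possible values for the largest defect, namely $h-2$ and $h-1$.

\begin{question}
Does $\beta_a+\beta_b\le\beta_{a+b}+h-2$ hold for radical ideals of big height $h\ge2$ in polynomial rings of characteristic zero? In particular, is $\{\beta_n\}$ superadditive for every finite set of points in the complex projective plane?
\end{question}

For regularity, a factor of two separates our bounds when $h\ge3$. Theorem \ref{thm:regupper}(2) and Remark \ref{rem:omega} suggest that the lower bound is the right one.

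\begin{question}
Is $\reg(I^{(n)})+(h-1)N$ subadditive for every squarefree monomial ideal of big height $h$ in $N$ variables?
\end{question}

\end{document}
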